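\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypotheses}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\co}[1]{\mathopen{[}#1\mathclose{[}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{A Short Existence Proof for the Continuous Coagulation Equation with Multiple Fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule \vskip 8pt
\begin{quote}
{\small {\bf Abstract} A short and self-contained proof is given of the existence theorem of Giri, Lauren\c{c}ot and Warnecke for the continuous coagulation equation with multiple fragmentation. The pointwise supremum of a sequence of explicit Euler approximations is shown to be locally integrable for a short time. This one estimate replaces uniform integrability, equicontinuity in time, and the Dunford-Pettis and Arzel\`a-Ascoli Theorems. It also shows that the uniform integrability assumption on the fragmentation kernel is not needed.}
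\end{quote}

{\bf Keywords:} Coagulation; Multiple fragmentation; Unbounded kernels; Existence; Dominated convergence
\vskip 10pt \hrule

\section{Introduction}

When particles merge in pairs and break into several pieces, their number density $f(x,t)$, a function of the volume $x>0$ and the time $t\ge 0$, is governed by
\begin{align}\label{eq}
\frac{\partial f(x,t)}{\partial t} ={}& \frac12\int_0^x K(x-y,y)f(x-y,t)f(y,t)\,dy-\int_0^\infty K(x,y)f(x,t)f(y,t)\,dy\nonumber\\
&+\int_x^\infty b(x,y)S(y)f(y,t)\,dy-S(x)f(x,t),
\end{align}
with
\begin{equation}\label{in}
f(x,0)=f_0(x)\ge 0.
\end{equation}
Here $K$ is the coagulation kernel, $S(y)$ is the rate at which a particle of volume $y$ breaks, and $b(\cdot,y)$ is the distribution of its fragments. The last two come from a multiple-fragmentation kernel $\Gamma$ through
\begin{equation}\label{Sb}
S(y)=\int_0^y\frac{x}{y}\,\Gamma(y,x)\,dx,\qquad b(x,y)S(y)=\Gamma(y,x),
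\end{equation}
so that a breakage event preserves volume.

Melzak \cite{Mel} solved (\ref{eq})-(\ref{in}) for bounded kernels. Unbounded kernels were admitted in \cite{GKW,L00}, provided that $\Gamma$ stays bounded near the origin, and Giri, Lauren\c{c}ot and Warnecke \cite{GLW} then allowed $\Gamma$ to be singular there. Their proof follows the weak $L^1$ compactness method of Stewart \cite{St}. Truncated equations are solved by a fixed point argument, and their solutions are shown to be uniformly integrable and equicontinuous in time. The Dunford-Pettis Theorem and a weak version of the Arzel\`a-Ascoli Theorem then provide a limit, which is identified term by term. The later proofs known to us for kernels of this generality keep this plan, and often obtain uniform integrability from a refined de la Vall\'ee Poussin Theorem, see \cite{Bar,L18} and the accounts in \cite{BLL,L15}.

The aim of this note is to prove the theorem of \cite{GLW} by a simpler argument, in which all the approximations are dominated by a single locally integrable function. The assumptions are those of \cite{GLW}.

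\begin{hyp}\label{hyp}
There are $\mu,\theta\in\co{0,1}$, $k_1>0$, and non-negative functions $k$ and $\omega$ such that, for every $R\ge 1$:
\begin{itemize}
\item[(H1)] $K$ is measurable, non-negative and symmetric;
\item[(H2)] $K(x,y)\le k_1^2(1+x)^\mu(1+y)^\mu$ for $x,y>0$;
\item[(H3)] $\Gamma$ is measurable and non-negative, $\Gamma(y,x)=0$ for $x>y$, and (\ref{Sb}) holds;
\item[(H4)] $\Gamma(y,x)\le k(R)\,y^\theta$ for $0<x<R<y$;
\item[(H5)] $\int_E\Gamma(y,x)\,dx\le\omega(R,|E|)$ for $y\in\oo{0,R}$ and every measurable $E\subset\oo{0,R}$, where $|E|$ is the Lebesgue measure of $E$, and $\omega(R,\delta)\to0$ as $\delta\to0$;
\item[(H6)] $S\in L^\infty\oo{0,R}$.
\end{itemize}
\end{hyp}

Solutions are sought in the cone $X^+$ of non-negative functions in $L^1(\oo{0,\infty};(1+x)dx)$, and the total volume of $g\in X^+$ is written
\[
\|g\|_x=\int_0^\infty xg(x)\,dx.
\]
The result to be proved is \cite[Theorem~1.2]{GLW}:

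\begin{thm}\label{main}
Under (H1)--(H6), for every $f_0\in X^+$ there is a weak solution $f$ to (\ref{eq})-(\ref{in}) on $\co{0,\infty}$ such that $\|f(t)\|_x\le\|f_0\|_x$ for all $t\ge0$.
\end{thm}

Weak solutions are understood as in \cite{GLW,St}.

\begin{defn}\label{def}
For $0<T\le\infty$, a weak solution to (\ref{eq})-(\ref{in}) on $\co{0,T}$ is a non-negative function $f:\co{0,T}\to X^+$ with the following properties for a.e. $x>0$ and all $t\in\co{0,T}$:
\begin{itemize}
\item[(i)] $f(x,\cdot)$ is continuous on $\co{0,T}$;
\item[(ii)] $\int_0^t\int_0^\infty K(x,y)f(y,s)\,dyds$ and $\int_0^t\int_x^\infty b(x,y)S(y)f(y,s)\,dyds$ are finite;
\item[(iii)] $f(x,t)=f_0(x)+\int_0^tQ(f(s))(x)\,ds$, where $Q(f(t))(x)$ is the right-hand side of (\ref{eq}).
\end{itemize}
\end{defn}

The model examples, discussed in \cite{GLW}, are $K(x,y)=x^py^q+x^qy^p$ with $p,q\in\co{0,1}$ and
\begin{equation}\label{power}
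\Gamma(y,x)=(\alpha+2)\,x^\alpha y^{\gamma-\alpha-1},\qquad 0<x<y,
\end{equation}
with $\alpha\ge0$ and $0<\gamma<\alpha+2$. The proof below also covers $\gamma=0$, see Remark~\ref{rem}.

We close the introduction with the plan of the proof. Approximations $f^n$ are defined in Section~\ref{s:app} by an explicit recursion. The main step, in Section~\ref{s:dom}, is to estimate the number of particles of the envelope $\sup_nf^n$. This is possible because the gain terms are monotone, so that the envelope obeys the same integral inequality as each $f^n$. On $\oo{0,1}$ that inequality is quadratic and gives a bound for a short time. Since the smaller of two particles merging into one of volume $x$ has volume at most $x/2$, the passage from $\oo{0,R/2}$ to $\oo{0,R}$ is linear and does not shorten this time. The limit is then taken by dominated convergence in Section~\ref{s:lim}, and the construction is iterated in Section~\ref{s:ex}. Apart from basic integration theory and Gronwall's inequality, we use only the fact that a bounded sequence in $L^\infty(\Omega)$, with $\Omega\subset\mathbb{R}^2$ open, has a weak-$*$ convergent subsequence \cite[Corollary~3.30]{Br}.

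Several ingredients are borrowed. Explicit time stepping was combined with weak $L^1$ compactness in \cite{BBGK,BF,LM}. The moment bound in Lemma~\ref{l:app} is a form of \cite[Lemma~2.1~(i)]{GLW}, and treating the quadratic term one variable at a time goes back to \cite{St}. Pointwise upper bounds obtained by discarding the loss terms are used in \cite{DS} for continuous kernels and data, and are familiar for the Boltzmann equation from the method of \cite{KS}. Induction on the size gives $L^\infty$ bounds for discrete models with diffusion \cite{Wr}. What appears to be new is the $L^1$ estimate of the envelope in Lemma~\ref{l:dom}, which needs neither continuity nor local boundedness of $f_0$ and $\Gamma$.

\section{Existence}

\subsection{Approximating equations}\label{s:app}

Put $\nu:=\max\{\mu,\theta\}<1$ and
\[
v(x):=\max\{1,x\},\qquad w(x):=v(x)^\nu,\qquad M(g):=\int_0^\infty v(x)g(x)\,dx.
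\]
With $\kappa:=4k_1^2$ and $c_R:=\max\{k(R),\omega(R,R)\}$, (H2), (H4) and (H5) give, for $R\ge1$,
\begin{equation}\label{ker}
\begin{gathered}
K(x,y)\le\kappa\,w(x)w(y)\ \ \text{for }x,y>0,\\
\int_0^y\Gamma(y,x)\,dx\le c_R\ \ \text{for }y<R,\qquad \Gamma(y,x)\le c_R\,w(y)\ \ \text{for }x<R<y.
\end{gathered}
\end{equation}
In particular $S\le c_R$ on $\oo{0,R}$. We fix $f_0\in X^+$ and set
\begin{equation}\label{const}
C_R:=\kappa R^2+Rc_R,\qquad L:=1+2M(f_0),\qquad \tau:=\frac{1}{4C_1L}.
\end{equation}

By the symmetry of $K$, we have $Q(g)=P(g)-gA(g)$ with
\begin{align*}
P(g)(x)&:=\int_0^{x/2}K(x-y,y)g(x-y)g(y)\,dy+\int_x^\infty\Gamma(y,x)g(y)\,dy,\\
A(g)(x)&:=S(x)+\int_0^\infty K(x,y)g(y)\,dy.
\end{align*}
Let $R\ge1$, let $g\in X^+$ satisfy $M(g)\le L$, and let $G\ge g$ be measurable. Then (\ref{ker}) gives
\begin{equation}\label{AP}
A(g)\le C_RL\quad\text{and}\quad P(g)\le P_R(G)\qquad\text{on }\oo{0,R},
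\end{equation}
where
\[
P_R(G)(x):=\kappa R^2\int_0^{x/2}G(x-y)G(y)\,dy+\int_x^R\Gamma(y,x)G(y)\,dy+c_RL.
\]
By Fubini's Theorem, (\ref{ker}) and $L\ge1$,
\begin{align}\label{PR}
\int_0^RP_R(G)\,dx&\le\kappa R^2\int_0^{R/2}G\,dx\int_0^RG\,dx+c_R\int_0^RG\,dx+Rc_RL\nonumber\\
&\le C_R\left(L+\int_0^{R/2}G\,dx\right)\left(L+\int_0^RG\,dx\right).
\end{align}
The choice $G=g$ shows that $P(g)$ and $gA(g)$ are integrable on $\oo{0,R}$. Hence, if $\varphi$ is bounded, measurable and zero outside $\oo{0,R}$, Fubini's Theorem yields the usual identity
\begin{equation}\label{weak}
\int_0^\infty\varphi\,Q(g)\,dx=\int_0^\infty\left(D_\varphi(x)+\int_0^\infty B_\varphi(x,y)g(y)\,dy\right)g(x)\,dx,
\end{equation}
with
\begin{align*}
B_\varphi(x,y)&:=\frac12K(x,y)\,[\varphi(x+y)-\varphi(x)-\varphi(y)],\\
D_\varphi(x)&:=\int_0^x\Gamma(x,y)\left[\varphi(y)-\frac yx\,\varphi(x)\right]dy.
\end{align*}

The approximations are given by Euler's scheme, in which only particles of volume less than $n$ react. For an integer $n\ge1$, let $h_n:=1/(C_nL)$, which tends to $0$ as $n\to\infty$, and define
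\[
u_0:=f_0,\qquad u_{j+1}:=u_j+h_n\,Q(\one_{\oo{0,n}}u_j)\quad\text{as long as }(j+1)h_n\le\tau.
\]
For $t\in[0,\tau]$ and $j=\lfloor t/h_n\rfloor$, we set $f^n(t):=\one_{\oo{0,n}}u_j$ and $t_n:=jh_n$. Summing over the steps gives
\begin{equation}\label{euler}
f^n(x,t)=\one_{\oo{0,n}}(x)\left(f_0(x)+\int_0^{t_n}Q(f^n(s))(x)\,ds\right).
\end{equation}

\begin{lem}\label{l:app}
The scheme is well defined and, for $n\ge1$ and $t\in[0,\tau]$,
\begin{equation}\label{bounds}
f^n(t)\in X^+,\qquad\|f^n(t)\|_x\le\|f_0\|_x,\qquad M(f^n(t))\le e^{c_1t}M(f_0)\le L.
\end{equation}
\end{lem}

\begin{proof}
The last inequality holds because $c_1\tau\le1/4$. It suffices to show by induction that $u_j\in X^+$, $\|u_j\|_x=\|f_0\|_x$ and $M(u_j)\le e^{c_1jh_n}M(f_0)$ for $jh_n\le\tau$. Assume this for some $j$ and put $g:=\one_{\oo{0,n}}u_j$. Then $M(g)\le L$, so $h_nA(g)\le1$ on $\oo{0,n}$ by (\ref{AP}), and $u_{j+1}\ge u_j-g\ge0$.

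The function $Q(g)$ vanishes outside $\oo{0,2n}$, and (\ref{weak}) involves only the values of $\varphi$ on this interval. We may thus take $\varphi(x)=x$, for which $B_\varphi$ and $D_\varphi$ vanish, and obtain $\|u_{j+1}\|_x=\|u_j\|_x$. We may also take $\varphi=v$. Then $B_v\le0$ because $v$ is subadditive. Moreover $v(y)-yv(x)/x\le v(y)-y\le\one_{\oo{0,1}}(y)$, so $D_v\le c_1v$ a.e. by (\ref{ker}). Therefore $M(u_{j+1})\le(1+c_1h_n)M(u_j)$, which completes the induction.
\end{proof}

\subsection{Domination}\label{s:dom}

\begin{lem}\label{l:dom}
The function $H(x,t):=\sup_{n\ge1}|Q(f^n(t))(x)|$ is integrable on $\oo{0,R}\times\oo{0,\tau}$ for every $R\ge1$.
\end{lem}

\begin{proof}
For $N\ge1$ and $R>0$ put
\[
F_N:=\max_{1\le n\le N}f^n,\qquad m_R(t):=L+\int_0^RF_N(x,t)\,dx,
\]
so that $m_R$ is a step function on $[0,\tau]$ with finite values. For $R\ge1$ and $n\le N$, it follows from (\ref{euler}) and (\ref{AP}) that
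\[
f^n(x,t)\le f_0(x)+\int_0^tP_R(F_N(s))(x)\,ds\qquad\text{for a.e. }x\in\oo{0,R}.
\]
The right-hand side does not depend on $n$, so it also bounds $F_N(x,t)$. Integrating over $\oo{0,R}$ and using (\ref{PR}), we obtain
\begin{equation}\label{key}
m_R(t)\le2L+C_R\int_0^tm_{R/2}(s)\,m_R(s)\,ds,\qquad t\in[0,\tau].
\end{equation}
For $R=1$, let $z(t)$ be the right-hand side of (\ref{key}). Since $m_{1/2}\le m_1\le z$, we have $z'\le C_1z^2$ a.e., whence $1/z\ge1/(2L)-C_1\tau=1/(4L)$. Thus $m_1\le4L$ on $[0,\tau]$. Next, if $m_{R/2}\le a$ on $[0,\tau]$ for some constant $a$, then (\ref{key}) and Gronwall's inequality give $m_R\le2Le^{aC_R\tau}$ on the same interval. By induction, each of $m_1,m_2,m_4,\dots$ is bounded on $[0,\tau]$ independently of $N$. By monotone convergence, $F:=\sup_nf^n$ satisfies
\[
\sup_{t\in[0,\tau]}\int_0^RF(x,t)\,dx<\infty\qquad\text{for all }R\ge1.
\]
Finally, $H(t)\le P_R(F(t))+C_RLF(t)$ on $\oo{0,R}$ by (\ref{AP}), and the claim follows from (\ref{PR}).
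\end{proof}

\subsection{Passing to the limit}\label{s:lim}

On $\Omega:=\oo{0,\infty}\times\oo{0,\tau}$, write $Q(f^n)=H\sigma_n$ a.e., with $|\sigma_n|\le1$. Along a subsequence, to which $n$ is restricted from now on, $\sigma_n$ converges weak-$*$ in $L^\infty(\Omega)$ to some $\sigma$. Define
\begin{equation}\label{deff}
f(x,t):=f_0(x)+\int_0^tH(x,s)\sigma(x,s)\,ds,\qquad t\in[0,\tau].
\end{equation}
By Lemma~\ref{l:dom}, this measurable function is well defined and continuous in $t$ for a.e. $x$.

\begin{lem}\label{l:conv}
Let $t\in[0,\tau]$. Then (\ref{bounds}) holds with $f(t)$ in place of $f^n(t)$. Moreover, if $\psi_n$ are measurable functions such that $\psi_n\to\psi$ a.e. and $|\psi_n|\le Cw$ a.e. for some constant $C$, then
\begin{equation}\label{conv}
\lim_{n\to\infty}\int_0^\infty\psi_n(x)f^n(x,t)\,dx=\int_0^\infty\psi(x)f(x,t)\,dx.
\end{equation}
\end{lem}

\begin{proof}
For $n\ge R\ge1$, (\ref{euler}) gives
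\[
\int_0^R\psi_nf^n(t)\,dx=\int_0^R\psi_nf_0\,dx+\int_0^\tau\!\!\int_0^R\left[\one_{\oo{0,t_n}}(s)\psi_n(x)H(x,s)\right]\sigma_n(x,s)\,dxds.
\]
Since $t_n\to t$, Lemma~\ref{l:dom} and dominated convergence show that the bracket tends to $\one_{\oo{0,t}}\psi H$ in the norm of $L^1(\oo{0,R}\times\oo{0,\tau})$. As $|\sigma_n|\le1$ and $\sigma_n\to\sigma$ weak-$*$, we conclude that
\begin{equation}\label{convR}
\lim_{n\to\infty}\int_0^R\psi_nf^n(t)\,dx=\int_0^R\psi f(t)\,dx.
\end{equation}
Taking for $\psi_n=\psi$ the indicator function of $\{f(t)<0\}$ shows that $f(t)\ge0$ a.e. Taking $x\one_{\oo{0,R}}$ and $v\one_{\oo{0,R}}$ and letting $R\to\infty$ gives the rest of (\ref{bounds}) for $f(t)$. Finally, $w\le R^{\nu-1}v$ on $\oo{R,\infty}$, so this interval contributes at most $CLR^{\nu-1}$ in absolute value to each integral in (\ref{conv}). Since $\nu<1$, (\ref{conv}) follows from (\ref{convR}) on letting $R\to\infty$.
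\end{proof}

\subsection{Existence}\label{s:ex}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that $H\sigma=Q(f)$ a.e. in $\Omega$. Let $R\ge1$, let $E\subset\oo{0,R}$ be measurable, and put $\varphi:=\one_E$. By (\ref{ker}), for $x\ne R$,
\[
|B_\varphi(x,y)|\le\kappa\,w(x)w(y),\qquad|D_\varphi(x)|\le\int_0^R\Gamma(x,y)\,dy\le Rc_R\,w(x).
\]
Fix $s\in[0,\tau]$, set
\[
\psi_n(x):=D_\varphi(x)+\int_0^\infty B_\varphi(x,y)f^n(y,s)\,dy,
\]
and define $\psi$ in the same way with $f$ in place of $f^n$. Then $|\psi_n|\le(Rc_R+\kappa L)w$ a.e., and (\ref{conv}), applied to the fixed function $B_\varphi(x,\cdot)$, shows that $\psi_n\to\psi$ a.e. A second application of (\ref{conv}), now to $\psi_n$, together with (\ref{weak}), gives
\[
\lim_{n\to\infty}\int_EQ(f^n(s))\,dx=\int_EQ(f(s))\,dx.
\]
These integrals are dominated by $\int_0^RH(x,s)\,dx$. Hence, for $t\in[0,\tau]$,
\[
\int_0^t\!\!\int_EH\sigma\,dxds=\lim_{n\to\infty}\int_0^t\!\!\int_EQ(f^n(s))\,dxds=\int_0^t\!\!\int_EQ(f(s))\,dxds.
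\]
By (\ref{AP}) and (\ref{PR}) with $G=g=f(s)$, the function $A(f)$ is bounded and $P(f)$ is integrable on $\oo{0,R}\times\oo{0,\tau}$. This gives Definition~\ref{def}~(ii) and the integrability of $Q(f)$ on that set. As $R$, $E$ and $t$ are arbitrary, it follows that $H\sigma=Q(f)$ a.e. in $\Omega$, and (\ref{deff}) becomes Definition~\ref{def}~(iii). Thus (i)--(iii) hold for a.e. $x$ and all $t\in[0,\tau]$. For a.e. $x$, the function $f(x,\cdot)$ is non-negative at rational times, hence on $[0,\tau]$ by continuity.

It remains to iterate. Starting from $T_0:=0$, apply the construction with the initial value $f(T_i)\in X^+$ to continue $f$ up to
\[
T_{i+1}:=T_i+\frac{1}{4C_1\,(1+2M(f(T_i)))}.
\]
Properties (i)--(iii) are preserved when the pieces are joined. Since $c_1$ and $C_1$ depend only on the kernels, Lemma~\ref{l:conv} gives, by induction on $i$,
\[
\|f(t)\|_x\le\|f_0\|_x\quad\text{and}\quad M(f(t))\le e^{c_1t}M(f_0)\qquad\text{for }t\in[0,T_i].
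\]
If $(T_i)$ were bounded, then $M(f(T_i))$ would be bounded and the increments $T_{i+1}-T_i$ would be bounded away from zero, a contradiction. Hence $T_i\to\infty$ and $f$ is a weak solution on $\co{0,\infty}$.
\end{proof}

\begin{rmk}\label{rem}
The proof uses only (H1), (H3) and (\ref{ker}). It does not use the condition $\omega(R,\delta)\to0$ in (H5), nor the standing assumption of \cite{GLW} that the number of fragments $\int_0^yb(x,y)\,dx$ is a finite constant. For instance, the kernel (\ref{power}) with $\alpha\ge0$ and $\gamma=0$, the borderline case of \cite[Remark~1.4]{GLW}, satisfies $\int_0^y\Gamma(y,x)\,dx=(\alpha+2)/(\alpha+1)$ for all $y>0$ and $\Gamma(y,x)\le\alpha+2$ for $y>1$. It violates (H5), as the choice $E=\oo{0,y}$ shows, but it satisfies (\ref{ker}), so the conclusion of Theorem~\ref{main} holds for it.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BLL} J. Banasiak, W. Lamb, and Ph. Lauren\c{c}ot. \textit{Analytic Methods for Coagulation-Fragmentation Models}. CRC Press, Boca Raton, 2019.

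\bibitem{Bar} P.K. Barik. Existence of mass-conserving weak solutions to the singular coagulation equation with multiple fragmentation. arXiv:1811.06161.

\bibitem{BBGK} S.K. Bariwal, P.K. Barik, A.K. Giri, and R. Kumar. Numerical analysis for coagulation-fragmentation equations with singular rates. arXiv:2210.00467.

\bibitem{BF} J.-P. Bourgade and F. Filbet. Convergence of a finite volume scheme for coagulation-fragmentation equations. \textit{Math. Comp.}, 77: 851--882, 2008.

\bibitem{Br} H. Brezis. \textit{Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, New York, 2011.

\bibitem{DS} P.B. Dubovski\u{\i} and I.W. Stewart. Existence, uniqueness and mass conservation for the coagulation-fragmentation equation. \textit{Math. Methods Appl. Sci.}, 19: 571--591, 1996.

\bibitem{GKW} A.K. Giri, J. Kumar, and G. Warnecke. The continuous coagulation equation with multiple fragmentation. \textit{J. Math. Anal. Appl.}, 374: 71--87, 2011.

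\bibitem{GLW} A.K. Giri, Ph. Lauren\c{c}ot, and G. Warnecke. Weak solutions to the continuous coagulation equation with multiple fragmentation. \textit{Nonlinear Anal.}, 75: 2199--2208, 2012. arXiv:1101.4169.

\bibitem{KS} S. Kaniel and M. Shinbrot. The Boltzmann equation. I. Uniqueness and local existence. \textit{Comm. Math. Phys.}, 58: 65--84, 1978.

\bibitem{L00} Ph. Lauren\c{c}ot. On a class of continuous coagulation-fragmentation equations. \textit{J. Differential Equations}, 167: 245--274, 2000.

\bibitem{L15} Ph. Lauren\c{c}ot. Weak compactness techniques and coagulation equations. In \textit{Evolutionary Equations with Applications in Natural Sciences}, Lecture Notes in Math. 2126. Springer, 2015. arXiv:1801.08312.

\bibitem{L18} Ph. Lauren\c{c}ot. Mass-conserving solutions to coagulation-fragmentation equations with nonintegrable fragment distribution function. \textit{Quart. Appl. Math.}, 76: 767--785, 2018.

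\bibitem{LM} Ph. Lauren\c{c}ot and S. Mischler. From the discrete to the continuous coagulation-fragmentation equations. \textit{Proc. Roy. Soc. Edinburgh Sect. A}, 132: 1219--1248, 2002.

\bibitem{Mel} Z.A. Melzak. A scalar transport equation. \textit{Trans. Amer. Math. Soc.}, 85: 547--560, 1957.

\bibitem{St} I.W. Stewart. A global existence theorem for the general coagulation-fragmentation equation with unbounded kernels. \textit{Math. Methods Appl. Sci.}, 11: 627--648, 1989.

\bibitem{Wr} D. Wrzosek. Existence of solutions for the discrete coagulation-fragmentation model with diffusion. \textit{Topol. Methods Nonlinear Anal.}, 9: 279--296, 1997.

\end{thebibliography}

\end{document}
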